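\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\title[Connected Hopf algebras of dimension $p^n$]{Connected Hopf algebras of dimension $p^n$ with one-dimensional primitive space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\field}{\mathbf{k}}
\newcommand*{\Prim}{\mathrm{P}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $\field$ be an algebraically closed field of characteristic $p>2$. For every $n$, we classify the connected Hopf algebras of dimension $p^n$ over $\field$ with one-dimensional primitive space. Equivalently, we classify all infinitesimal group schemes with one-dimensional Lie algebra, commutative or not. The main step is to prove that such a group scheme has nilpotency class at most three. We then give explicit comultiplications and decide when two of them are isomorphic. Finally, we list the isomorphism classes in dimension $p^4$ and show that those in dimension $p^n$ depend on $n^2/6+O(n)$ parameters.
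\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $\field$ of characteristic $p>2$. Connected Hopf algebras $H$ of dimension $p^2$ were classified by X.~Wang \cite[Thm.~7.4]{W}. Those that are not restricted enveloping algebras have $\dim\Prim(H)=1$, and there are three of them. Dimension $p^3$ was settled by Nguyen, L.~Wang and X.~Wang \cite{NWW1,NWW2}; there the case $\dim\Prim(H)=1$ already contains an infinite noncommutative family. In this paper we treat the case $\dim\Prim(H)=1$ in every dimension $p^n$.

These Hopf algebras are the group algebras of the infinitesimal group schemes $G$ with one-dimensional Lie algebra, whose classification was asked for by Fakhruddin \cite[Remark 2.10]{F}. Gouthier \cite{G} answered the question for commutative $G$ and gave noncommutative examples of each order $p^n$ with $n\ge3$. For earlier work on commutative uniserial groups, see \cite{FRV,K}. To our knowledge, the noncommutative case had not been classified for any $n\ge4$.

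In Section 2, we describe $H$ by a group law $x*y$ on $\field[x]/(x^{p^n})$. In Section 3, we record the lowest terms of its commutator in a finite set with an involution. Section 4 uses this set to prove that $G$ has nilpotency class at most three (Theorem \ref{class}). The bound is attained for every $n\ge4$. This may be viewed as a finite counterpart of Lazard's theorem that one-dimensional formal groups over a field are commutative \cite{L2}. A similar bound for finite $p$-groups with a shift isomorphism between two maximal subgroups is due to Glauberman; see \cite{Gl}. We do not use either result.

Sections 5 and 6 pass from groups to Lie brackets. The idea is that of the correspondences of Baer and Lazard \cite{B,L1}, which are applied to unipotent algebraic groups in \cite{BD}. Section 5 determines the Lie brackets on Gouthier's commutative groups, and hence the laws of class at most two. Section 6 deals with class three. There we replace the cubic term of the Campbell--Hausdorff formula by one without the denominator $3$, so that $p=3$ is included.

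The classification is stated in Theorem \ref{main} of Section 7. Write $x_i=x^{p^i}$ and $y_i=y^{p^i}$. Let $B=\sum_{1\le i,j<n}c_{ij}x_iy_j$ be skew-symmetric and satisfy the Jacobi identity. Let $r$ and $J$ be the least values of $\min(i,j)$ and $\max(i,j)$ with $c_{ij}\ne0$, and put $r=J=n$ if $B=0$. Then the group laws are, up to isomorphism,
\begin{itemize}
\item[(1)] $x+y+xy$,
\item[(2)] $(x\oplus_dy)+\frac12B$, where $1\le d\le n$, $r+d\ge n$ and $r+J\ge n$,
\item[(3)] $x+y+\frac12B+\tau_B+\sum_{u=n-r}^{n-1}\sigma_u\,\omega(x_u,y_u)$, where $r+J<n$ and $\sigma_u\in\field$.
\end{itemize}
Here $\oplus_d$ comes from the addition of Witt vectors, $\omega$ is the usual carry polynomial, and $\tau_B$ is given by Definition \ref{tau}. Isomorphism is decided by substitutions $x\mapsto\sum\lambda_ix_i$. The list for $n=4$ is Corollary \ref{p4}, and the parameters are counted in Appendix A.

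We do not treat $p=2$ or $\dim\Prim(H)\ge2$. In (2) the Jacobi identity holds automatically. In (3) it is an explicit system of equations in the $c_{ij}$, and we do not determine the irreducible components of its solution set for general $n$.

\section{Preliminaries}
We fix an integer $n\ge1$ for the whole paper.

\begin{convention}
For the variables $x,y,z$ we write $x_i=x^{p^i}$, $y_i=y^{p^i}$ and $z_i=z^{p^i}$. Polynomials are taken modulo $x_n,y_n,z_n$. An \textbf{additive} polynomial is a linear combination of the $x_i$. We put $\omega(x,y)=\sum_{i=1}^{p-1}\frac{(p-1)!}{i!(p-i)!}x^iy^{p-i}$.
\end{convention}

A \textbf{group law} is a polynomial $x*y$ that is associative and satisfies $x*0=0*x=x$. It makes $\field[x]/(x_n)$ a bialgebra with $\Delta(x)=(x\otimes1)*(1\otimes x)$. The dual is connected, hence a Hopf algebra, and its primitive space is one-dimensional. Conversely, every connected Hopf algebra of dimension $p^n$ with $\dim\Prim(H)=1$ arises in this way, by the proof of \cite[Cor.~5.3]{W}. Two laws $*'$ and $*$ give isomorphic Hopf algebras exactly when
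\[
\psi(x*'y)=\psi(x)*\psi(y)
\]
for some polynomial $\psi$ with zero constant term and nonzero linear term.

We write $G$ for the group scheme defined by a law, and $G_m$ for the subscheme $x_m=0$. Thus a polynomial $f$ takes values in $G_m$ if and only if $f^{p^m}=0$. Group identities are understood to hold in $G(R)$ for all commutative $\field$-algebras $R$.

\begin{proposition}\label{basic}
Let $G$ be given by a group law.
\begin{itemize}
\item[(1)] The closed subgroup schemes of $G$ are $G_0,\dots,G_n$. They are normal, and $G/G_m$ has coordinate ring $\field[x_m]$ and is a Frobenius twist of $G_{n-m}$.
\item[(2)] $G_1$ is central.
\item[(3)] Either the law is isomorphic to $x+y+xy$, or $G$ is unipotent. In the second case each $G_{m+1}/G_m$ is isomorphic to $\alpha_p$, so $G(R)$ has exponent dividing $p^n$.
\end{itemize}
\end{proposition}
\begin{proof}
Every ideal of $\field[x]/(x_n)$ is generated by a power of $x$, and a closed subgroup has $p$-power order by \cite[Prop.~2.2]{W}. Since $G_m$ is the kernel of the $m$-th Frobenius morphism, (1) follows. Part (2) is \cite[Thm.~7.7]{W}, and (3) is \cite[Prop.~2.9]{F}.
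\end{proof}

\begin{definition}
Let $\cB_n$ be the set of polynomials $B=\sum_{1\le i,j<n}c_{ij}x_iy_j$ with $c_{ji}=-c_{ij}$ such that
\[
t(x,y,z)=B(B(x,y),z)=\sum t_{uvw}x_uy_vz_w,\qquad t_{uvw}=\sum_mc_{u-m,v-m}^{p^m}\,c_{mw},
\]
satisfies the Jacobi identity $t_{uvw}+t_{vwu}+t_{wuv}=0$. Define $r=r(B)$ and $J=J(B)$ as in the introduction.
\end{definition}

We have $t=0$ if and only if $B^{p^r}=0$, that is, if and only if $r+J\ge n$.

\section{Lowest terms of the commutator}
In this section and the next, we are in one of two situations. Either $G$ is unipotent and $C(x,y)$ is its commutator $x^{-1}y^{-1}xy$, or $G$ has the law $x+y$ and $C\in\cB_n$. We assume $C\ne0$ and put $t(x,y,z)=C(C(x,y),z)$. We choose the coordinate so that the law on $G_1$ is $x+y$. Then $x_m$ is an additive coordinate on $G_{m+1}/G_m$.

Let $U$ be the set of pairs $(u,v)$ with $0\le u,v<n$ such that $C$ is nonzero on $G_{u+1}\times G_{v+1}$. It is symmetric and closed under increasing the entries. Hence its minimal elements are the pairs $(m,m')$ with $m\in\cC$, where $\cC$ is a set of integers and $m\mapsto m'$ is an order-reversing involution of $\cC$. Since $G_1$ is central, $0\notin\cC$.

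For $m\in\cC$, let $m^-$ and $m^+$ be its predecessor and successor in $\cC$. Let $\lfloor w\rfloor$ be the largest element of $\cC$ that is at most $w$. Put $g(w)=\lfloor w\rfloor'$, and $g(w)=\infty$ if there is no such element. Then $g$ is nonincreasing, and $(u,w)\in U$ if and only if $u\ge g(w)$.

\begin{lemma}\label{corner}
For $m\in\cC$, we have $C=c_mx_my_{m'}$ on $G_{m+1}\times G_{m'+1}$, where $c_m\ne0$ and $c_{m'}=-c_m$. In particular $m\ne m'$.
\end{lemma}
\begin{proof}
By minimality, the restriction of $C$ vanishes modulo $x_m$ and modulo $y_{m'}$. So it is divisible by $x_my_{m'}$, and its $p$-th power is zero. It therefore takes values in the central subgroup $G_1$, and it is a bihomomorphism $G_{m+1}/G_m\times G_{m'+1}/G_{m'}\to G_1$. Every bihomomorphism $\alpha_p\times\alpha_p\to\alpha_p$ is a multiple of the product of the coordinates. Finally, $C(y,x)$ is the inverse of $C(x,y)$, and $p$ is odd.
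\end{proof}

Let $J$ be the least $m\in\cC$ with $m>m'$, and put $I=J'$ and $\delta=J-I$. Thus $I=J^-$. For $C\in\cB_n$ we have $J=J(C)$. We will often use the following fact.
\begin{equation}\label{IJ}
\text{If $(u,v)\in U$ and $u\le v$, then $v\ge J$; if moreover $v=J$, then $u\ge I$.}
\end{equation}

Let $\Sigma$ be the set of triples $(u,v|w)$, with entries in $\{0,\dots,n-1\}$, such that $t$ is nonzero on $G_{u+1}\times G_{v+1}\times G_{w+1}$. It is symmetric in $u$ and $v$. The \textbf{level} of a triple is its largest entry. A triple $(l+m,l'+m|m')$ with $l,m\in\cC$ and level less than $n$ is called \textbf{basic}, and its \textbf{coefficient} is $c_l^{p^m}c_m$.

\begin{lemma}\label{triples}
The following hold.
\begin{itemize}
\item[(1)] $(u,v|w)\in\Sigma$ if and only if $(u-g(w),v-g(w))\in U$, that is, $u\ge g(w)+g(v-g(w))$. In particular, basic triples belong to $\Sigma$.
\item[(2)] If $(u,v|w)\in\Sigma$, then $(u,w|v)\in\Sigma$ or $(v,w|u)\in\Sigma$.
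\item[(3)] Suppose each of $(u,v|w)$, $(v,w|u)$, $(w,u|v)$ is either basic or outside $\Sigma$. Then the coefficients of the basic ones sum to zero.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $g(w)=\infty$, then $G_{w+1}$ is central and there is nothing to prove. Let $m=g(w)$. The centralizer of $G_{w+1}$ is a closed subgroup, so it is $G_m$ by Proposition \ref{basic}(1). Hence $t$ vanishes on the product in question if and only if $C^{p^m}=0$ modulo $(x_{u+1},y_{v+1})$. This says that $(u-m,v-m)\notin U$.

(2) This follows from the Jacobi identity, or from the Hall--Witt identity
\[
t(x,y^{-1},z)^y\;t(y,z^{-1},x)^z\;t(z,x^{-1},y)^x=1 .
\]

(3) Let $(u,v|w)=(l+m,l'+m|m')$. On $G_{u+1}\times G_{v+1}$, Lemma \ref{corner} gives $C^{p^m}=c_l^{p^m}x_uy_v$, so $C$ takes values in $G_{m+1}$. A second application gives $t=c_l^{p^m}c_mx_uy_vz_w$ on $G_{u+1}\times G_{v+1}\times G_{w+1}$. These values lie in the central additive group $G_1$, and inverting $y$ changes only the sign of $y_v$. Now apply the same identity as in (2).
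\end{proof}

\section{The nilpotency class}
For $M<n$, let $\xi(M)$ be the least entry of a triple in $\Sigma$ of level at most $M$. Put $\xi(M)=\infty$ if there is no such triple.

\begin{lemma}\label{least}
Suppose $\xi(M)<\infty$. Put $b=\lfloor M\rfloor$, $a=b'$, $j=\lfloor M-a\rfloor$ and $i=j'$. Then $j\ge J$ and $\xi(M)=i+a$. Moreover, if $(i+a,v|w)\in\Sigma$ has level at most $M$, then $v\ge j+a$ and $w\ge b$.
\end{lemma}
\begin{proof}
Let $(u,v|w)\in\Sigma$ have level at most $M$, and put $m=g(w)\ge a$. By \eqref{IJ} we have $M-a\ge J$, so $j\ge J$. Also $u\ge m+g(v-m)\ge a+i$. Equality forces $m=a$ and $g(v-a)=i$, that is, $w\ge b$ and $v\ge j+a$. By symmetry $v\ge a+i$, and by Lemma \ref{triples}(2) also $w\ge a+i$. The bound is attained by the basic triple $(i+a,j+a|b)$.
\end{proof}

\begin{lemma}\label{step}
Let $b,l\in\cC$ be at least $J$, put $a=b'$, and suppose $M=\max(l+a,b)<n$. Assume that either
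\begin{itemize}
\item[(i)] $l$ is the largest element of $\cC$ less than $b-a$, or
\item[(ii)] $l+a>b$, and $\cC$ has no element in the interval $(b,l+a]$.
\end{itemize}
Then $|l+a-b|=\delta$, $M-J\in\cC$, and $(M-J)'=l'+a$.
\end{lemma}
\begin{proof}
Put $u=l'+a$ and $v=l+a$. We claim that
\begin{equation}\label{dom}
\text{if $(\tilde u,\tilde v|\tilde w)\in\Sigma$ has level at most $M$ and $\tilde u\le u$, then $\tilde v\ge v$ and $\tilde w\ge b$.}
\end{equation}
In case (ii) this is Lemma \ref{least}. In case (i), we have $M=b$. If $\tilde w<b$, then $g(\tilde w)>a$ and $\tilde v-g(\tilde w)<b-a$, so $\tilde u\ge g(\tilde w)+l'>u$. Hence $\tilde w=b$. Then $g(\tilde v-a)\le l'$, which gives $\tilde v\ge v$.

The triple $(u,v|b)$ is basic. Since $v\ne b$, \eqref{dom} shows that $(u,b|v)\notin\Sigma$. So $(v,b|u)\in\Sigma$ by Lemma \ref{triples}(2). Put $m=g(u)$. Then $m'\le u$ and $(v-m,b-m)\in U$, so $J+m\le M$.

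Apply Lemma \ref{triples}(2) to the basic triple $(I+m,J+m|m')$. We get $(m',\tilde v|\tilde w)\in\Sigma$ with $\{\tilde v,\tilde w\}=\{I+m,J+m\}$. By \eqref{dom}, $J+m=M$ and $I+m\ge\min(v,b)$. The opposite inequality follows from \eqref{IJ}. Therefore $|v-b|=\delta$, $\tilde v=v$ and $\tilde w=b$. Finally, $(m',v|b)\in\Sigma$ gives $m'\ge u$.
\end{proof}

\begin{lemma}\label{wide}
Let $b\in\cC$ and $a=b'$, and suppose $b-a>J$. Then $l=b-a-\delta$ is the largest element of $\cC$ less than $b-a$. We have $l\ge J$, $b-J\in\cC$ and $(b-J)'=l'+a$. Moreover, either $a^+<a+\delta$, or $a^+=a+\delta$ and $b^-\le l^-+a$.
\end{lemma}
\begin{proof}
Everything except the last sentence is Lemma \ref{step}(i). If $l=J$, then $a+\delta=b-J\in\cC$ and $(a+\delta)'=I+a=l^-+a$. Since $(a^+)'=b^-$, the last sentence follows.

Suppose $l>J$ and $a^+\ge a+\delta$. Put $u=(l^-)'+a$ and $v=l^-+a$, so that $(u,v|b)$ is basic and $u<v<b-\delta$. As $b-1-a^+<l$, Lemma \ref{least} gives $\xi(b-1)\ge a^++(l^-)'>u$.

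Assume $(v,b|u)\in\Sigma$, and let $m=g(u)$. Then $(v-m,b-m)\in U$ and $b-v>\delta$, so $b-m>J$ by \eqref{IJ}. The basic triple $(I+m,J+m|m')$ has level less than $b$ and the entry $m'\le u$. This contradicts $\xi(b-1)>u$.

Hence $(u,b|v)\in\Sigma$. Now let $m=g(v)$, which is at least $a^+$ because $v<b$. Then $g(b-m)\le u-m<(l^-)'$, so $b-m\ge l$, that is, $m\le a+\delta$. Thus $m=a^+=a+\delta$, and $v\ge m'=b^-$.
\end{proof}

\begin{lemma}\label{nostep}
Let $j\in\cC$ with $j>J$, and put $i=j'$. If $j^+$ exists and $j^+>J+i$, then $j^-\ne j-\delta$.
\end{lemma}
\begin{proof}
Suppose $j^-=j-\delta$. Note that $(j^-)'=i^+$ and $(j^+)'=i^-$.

First assume $j-i>J$, and apply Lemma \ref{wide} to $j$, with $l=j-i-\delta$. Its second alternative would give $j^-\le l^-+i<j-\delta$. So $i^+<i+\delta$, and therefore $j^-<l+i^+<j$. Lemma \ref{step}(ii), for $j^-$ and $l$, now gives $i^+-i=\delta$, a contradiction.

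So $j-i\le J$. If the inequality is strict, Lemma \ref{step}(ii) for $j$ and $J$ gives $j-i=I$. Let
\[
\Lambda=\{\lambda\in\cC\mid J<\lambda<j^+-i\}.
\]
By Lemma \ref{step}(ii) for $j$ and $\lambda$, every $\lambda\in\Lambda$ equals $j-i+\delta$. Thus $\Lambda=\emptyset$ if $j-i=I$, and $\Lambda\subseteq\{J+\delta\}$ if $j-i=J$.

Next apply Lemma \ref{wide} to $j^+$. Put $l=j^+-i^--\delta$ and $m=j^+-J$. Then $l,m\in\cC$, $l\ge J$, $m\ge i^+$ and $m'=l'+i^-$. One of the following holds:
\begin{itemize}
\item[(a)] $i<i^-+\delta$, and hence $l<j^+-i$;
\item[(b)] $i=i^-+\delta$, and $j-i+\delta\le l^-<j^+-i$.
\end{itemize}

\emph{The case $j-i=I$.} Since $\Lambda=\emptyset$, Lemma \ref{least} gives $\xi(j^+-1)=I+i=j$. If $J+i^+<j^+$, the basic triple $(I+i^+,J+i^+|j^-)$ would contradict this. Hence $m=i^+$, and
\[
l'+i^-=j^-=I+i-\delta .
\]
So $l=J$ if and only if $i=i^-+\delta$. But (a) forces $l=J$, because $\Lambda=\emptyset$, while (b) forces $l^-\ge J$. Both are contradictions.

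\emph{The case $j-i=J$.} Here $j^-=I+i$. We claim that $M=J+i^+$ is less than both $j+\delta$ and $j^+$. If $J+\delta\in\Lambda$, then Lemma \ref{step}(ii) gives $(i+\delta)'=(J+\delta)'+i<j^-$. So $i^+<i+\delta$ and $M<j+\delta<j^+$. If $\Lambda=\emptyset$, then (b) is impossible and (a) gives $l=J$. Then $m=i^-+\delta<i+\delta$ and $m'=I+i^-<j^-$. So $i^+<m$ and $M<j^+<j+\delta$. This proves the claim.

It follows that $\lfloor M\rfloor=j$ and $\lfloor M-i\rfloor=J$, so $\xi(M)=I+i=j^-$. Apply Lemma \ref{triples}(2) to the basic triple $(I+i^+,J+i^+|j^-)$, and then Lemma \ref{least}. We obtain $I+i^+\ge j$, which contradicts $M<j+\delta$.
\end{proof}

\begin{theorem}\label{class}
We have $\xi(M)>M-J$ for all $M<n$. Consequently $n\le2J$, the polynomial $C$ takes values in $G_{n-J}$, and $t$ vanishes whenever one of its arguments lies in $G_{n-J}$. In particular, every infinitesimal group scheme over $\field$ with one-dimensional Lie algebra has nilpotency class at most three, and so does every bracket in $\cB_n$.
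\end{theorem}
\begin{proof}
Suppose $N<n$ is minimal with $\xi(N)\le N-J$. Let $a,b,i,j$ be given by Lemma \ref{least} for $N$, so that $J+i\le N-a$.

Assume $j+a=b$. Then $j<b$, so $j^+$ exists, $j^+>N-a\ge J+i$, and $i>a$. Hence $b-a=j>J$, since $b\ge j^+>J+i$. Lemma \ref{wide} for $b$ gives $j^-=j-\delta$, which contradicts Lemma \ref{nostep}.

So $j+a\ne b$, and Lemma \ref{step} applies with $l=j$. Put $M=\max(j+a,b)\le N$ and $m=M-J$. Then $m'=\xi(N)\le N-J$. The basic triple $(I+m',J+m'|m)$ has level at most $N$, so $m\ge m'$. Hence $m\ge J$ and $M\ge2J$. The basic triple $(I+J,2J|I)$ shows that $\xi(2J)<J$. By minimality,
\[
N=M=2J,\qquad i+a=I,\qquad \{j+a,b\}=\{I+J,2J\}.
\]
Minimality also gives $\xi(N-1)\ge J$. In view of the basic triple $(2I,I+J|J)$, we get
\[
\xi(N-1)=J=i+a+\delta .
\]

Suppose $b=2J$. Then $j=N-a-\delta$ and $\xi(N-1)=a^++g(N-1-a^+)$. If $a^+\ge a+\delta$, the second summand exceeds $i$. If $a^+<a+\delta$, it is at most $i$. Neither is compatible with the value of $\xi(N-1)$.

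Therefore $b=I+J$, $j=2J-a$ and $i=I-a$. Now $\xi(N-1)=a+g(j-1)$, so $(j^-)'=J-a$. Lemma \ref{wide} for $b$ shows that $l=2I-a\in\cC$ and $l'=J-a$. Thus
\[
l=j^-=I+i=j-2\delta,\qquad l'=i+\delta .
\]
Each row of the following table consists of the three cyclic rearrangements of one triple. The first two are basic.
\[
\begin{array}{lll}
(I+i,J+i\,|\,j)&(I+l',J+l'\,|\,l)&(j,l\,|\,l+\delta)\\
(l'+a,l+a\,|\,b)&(2I,I+J\,|\,J)&(I+J,J\,|\,2I)\\
(i+a,j+a\,|\,b)&(2J,I+J\,|\,I)&(I+J,I\,|\,2J)
\end{array}
\]
The last column lies outside $\Sigma$. In the first row, this is because $g(l+\delta)=l'$ and $(j-l',l-l')=(J,I-\delta)\notin U$. In the other two rows, it follows from Lemma \ref{least} at the levels $N-1$ and $N$, respectively. With $c=c_I=-c_J$, Lemma \ref{triples}(3) gives
\[
c^{p^i}c_i+c^{p^{l'}}c_{l'}=0,\qquad c_{l'}^{p^a}c_a=-c^{p^I+1},\qquad c_i^{p^a}c_a=-c^{p^J+1}.
\]
Raise the first equation to the power $p^a$, multiply by $c_a$, and substitute the other two. The result is $2c^{p^I+p^J+1}=0$, which is impossible. This proves the inequality.

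If $2J<n$, the triple $(I+J,2J|I)$ would violate the inequality, so $n\le2J$. Since $C$ vanishes on $G_J\times G_J$, we have $C^{p^{n-J}}=0$. The statement about $t$ is the inequality for $M=n-1$. Hence $t(C(x,y),z,w)=0$.
\end{proof}

\begin{remark}
For $n\ge4$, let $B=x_{n-3}y_{n-2}-x_{n-2}y_{n-3}+x_1y_{n-1}-x_{n-1}y_1$. Its polynomial $t$ is nonzero and involves only the indices $n-2$ and $n-1$, so the Jacobi identity holds. By Lemma \ref{laws3} below, class three therefore occurs for every $n\ge4$.
\end{remark}

\section{Group laws of class at most two}
Let $W_n$ be the group of Witt vectors of length $n$, with Frobenius $F$ and Verschiebung $V$. For $1\le d\le n$, the subgroup $\ker F^n\cap\ker(V-F^d)$ consists of the vectors $(x_{(n-1)d},\dots,x_d,x)$. Let $\oplus_d$ be its group law in the coordinate $x$. By \cite[Thm.~1.1]{G}, every commutative unipotent law is isomorphic to exactly one of $\oplus_1,\dots,\oplus_n$.

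The Verschiebung of $\oplus_d$ is $x\mapsto x_d$. The formulas for Witt addition show that
\begin{equation}\label{witt}
x\oplus_dy=x+y+f_d(x_d,y_d),\qquad f_d(x,0)=f_d(0,y)=0,
\end{equation}
and that $x\oplus_dy=x+y-\omega(x_d,y_d)$ when $2d\ge n$.

A \textbf{Lie bracket} for a commutative law $\oplus$ will mean a polynomial $B(x,y)$ that makes each $(G(R),\oplus)$ a Lie ring and vanishes on $G_1\times G$.

\begin{lemma}\label{brackets}
The Lie brackets for $\oplus_d$ are exactly the $B\in\cB_n$ with $r(B)+d\ge n$.
\end{lemma}
\begin{proof}
Let $B\ne0$ be a Lie bracket, and let $r$ be maximal such that $B$ vanishes on $G_r\times G$. Then $B$ is a polynomial in $x_r,y_r$ divisible by $x_ry_r$.

The map $x\mapsto B(x,y)$ is a homomorphism over the ring $\field[y]/(y_n)$, so it commutes with the Verschiebung. This means that
\[
B(x_d,y)=\bigl(B^{(p)}(x,y_1)\bigr)^{p^d},
\]
where $B^{(p)}$ is obtained by raising the coefficients of $B$ to the $p$-th power. Let $e\ge1$ be the least exponent of $y$ occurring in $B$ modulo $x_{r+1}$. Suppose $r+d<n$, and reduce the identity modulo $x_{r+d+1}$. The least exponent of $y$ on the left is $e$, while the right side is divisible by $y^{p^{d+1}e}$. This is a contradiction, so $r+d\ge n$.

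Now let $B$ be any polynomial in $x_r,y_r$ divisible by $x_ry_r$, where $r+d\ge n$. Then $B^{p^d}=0$. By \eqref{witt}, we have $(x\oplus_dy)^{p^r}=x_r+y_r$ and $z\oplus_dB=z+B$. So the Lie ring axioms for $B$ with respect to $\oplus_d$ are the same as those with respect to $+$. This proves both directions.
\end{proof}

\begin{lemma}\label{aut}
Let $B$ and $B'$ be Lie brackets for $\oplus_d$. Some automorphism of $\oplus_d$ carries $B'$ to $B$ if and only if there is $\phi=\sum\lambda_ix_i$ with $\lambda_0\ne0$ such that
\begin{equation}\label{phiB}
\phi(B'(x,y))=B(\phi(x),\phi(y))
\end{equation}
and $\lambda_i\in\FF_{p^{d+1}}$ for all $i<n-d$.
\end{lemma}
\begin{proof}
Let $G$ have the law $\oplus_d$, and let $\iota\colon G\to W_n$ be the inclusion. The Dieudonn\'e module $\mathrm{Hom}(G,W_n)$ has length $n$ \cite[V, \S1]{DG}, and $\iota,F\iota,\dots,F^{n-1}\iota$ generate the successive quotients of its $F$-adic filtration. So each element is uniquely of the form $f=\sum_{i<n}[\lambda_i]F^i\iota$. Here $[\lambda]$ is the Teichm\"uller multiplication that multiplies the last coordinate by $\lambda$.

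The endomorphisms of $G$ are the $f$ with $Vf=F^df$. Since $V\iota=F^d\iota$, this condition reads
\[
\sum[\lambda_i^{1/p}]F^{i+d}\iota=\sum[\lambda_i^{p^d}]F^{i+d}\iota ,
\]
that is, $\lambda_i\in\FF_{p^{d+1}}$ for $i<n-d$. The last coordinate of $f$ is $\phi+q$, where $q$ is a polynomial in $x_d$ without constant term. So $f$ is invertible exactly when $\lambda_0\ne0$. By Lemma \ref{brackets}, $q(B')=0$ and $q^{p^{r(B)}}=0$. Hence $f$ carries $B'$ to $B$ exactly when \eqref{phiB} holds.
\end{proof}

\begin{proposition}\label{class2}
Up to isomorphism, the unipotent laws of class at most two are
\[
(x\oplus_dy)+\tfrac12B(x,y),\qquad 1\le d\le n,\quad B\in\cB_n,\quad r+d\ge n,\quad r+J\ge n .
\]
The commutator of this law is $B$. The laws given by $(d',B')$ and $(d,B)$ are isomorphic if and only if $d'=d$ and the condition in Lemma \ref{aut} holds.
\end{proposition}
\begin{proof}
In a group of class at most two and odd exponent, the operations $x\oplus y=xy\,C(x,y)^{-1/2}$ and $C$ define a Lie ring of class at most two. This is Baer's correspondence \cite{B}. It is an isomorphism of categories, with inverse $xy=x\oplus y\oplus\frac12C(x,y)$.

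Apply it to all the groups $G(R)$. The law $\oplus$ is unipotent, because it agrees with the given law on $G_1$. So it is isomorphic to a unique $\oplus_d$. The result now follows from Lemmas \ref{brackets} and \ref{aut}, together with \eqref{witt}.
\end{proof}

\section{Group laws of class three}
For a polynomial $\kappa(x,y)$, put $D\kappa=\kappa(x,y)+\kappa(x+y,z)-\kappa(y,z)-\kappa(x,y+z)$. Let $\kappa[u]$ denote the coefficient of $x_u^{p-1}y_u$ in $\kappa$.

\begin{definition}\label{tau}
Let $t=\sum t_{uvw}x_uy_vz_w$ be skew-symmetric in $x,y$ and satisfy the Jacobi identity. For $u\le v$, put $s_{uvw}=s_{vuw}=\frac18t_{wuv}$ if $w>u$, and $s_{uvw}=s_{vuw}=0$ otherwise. With $s=\sum s_{uvw}x_uy_vz_w$, define
\[
\tau_t(x,y)=s(x,x,y)+s(y,y,x).
\]
If $t=B(B(x,y),z)$ with $B\in\cB_n$, we write $\tau_B$ for $\tau_t$.
\end{definition}

\begin{lemma}\label{Dtau}
We have $D\tau_t=\frac14t(z,x,y)$.
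\end{lemma}
\begin{proof}
Expanding gives $D\tau_t=2s(x,y,z)-2s(z,y,x)$. So we must show that $s_{uvw}-s_{wvu}=\frac18t_{wuv}$. Both sides change sign when $u$ and $w$ are exchanged, so we may assume $u<w$. If $u\le v$, the equality holds by definition. If $v<u$, the left side is $\frac18(t_{wvu}-t_{uvw})$, and the Jacobi identity applies.
\end{proof}

Fix $B\in\cB_n$ with $r+J<n$, and let $t=B(B(x,y),z)$. We call a polynomial $f$ \textbf{small} if $f^{p^r}=0$ and $f$ is a polynomial in the $p^{n-J}$-th powers of its variables. This notion does not depend on the coordinate. Adding a small polynomial to an argument of $B$ does not change $B$. Adding a small polynomial, or a value of $B$, to an argument of a small polynomial does not change it.

Theorem \ref{class} shows that $t$ is small, and hence so is $\tau_B$. Since $r<J$, the polynomial $\omega(x_u,y_u)$ is small for $u\ge n-r$.

\begin{lemma}\label{cocycle}
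Let $\eta(x,y)$ be small and symmetric, with $D\eta=0$. Then $\eta[u]=0$ for $u<n-r$, and there is a small polynomial $\rho$ with
\[
\eta=\sum_u\eta[u]\,\omega(x_u,y_u)+\rho(x)+\rho(y)-\rho(x+y).
\]
\end{lemma}
\begin{proof}
With $x$ primitive, $\field[x_{n-J}]$ is the restricted enveloping algebra of an abelian Lie algebra with basis $x_u$, $n-J\le u<n$. By \cite[Prop.~6.2]{W}, its $2$-cocycles modulo coboundaries have a basis formed by the $\omega(x_u,y_u)$ and the $x_uy_v$ with $u<v$. The terms $x_uy_v$ cannot occur in a symmetric cocycle. A coboundary has no term $x_u^{p-1}y_u$, since $(x+y)^{p^{u+1}}=x_{u+1}+y_{u+1}$. This gives the formula, with $\rho\in\field[x_{n-J}]$.

Modulo $(x_{n-r},y_{n-r})$ we have $\eta=0$. So $\eta[u]=0$ for $u<n-r$, and $\rho$ is additive modulo $x_{n-r}$. Removing its additive terms makes $\rho$ small.
\end{proof}

In any group of class at most three and odd exponent, let $C$ be the commutator and let $T(x,y,z)=C(C(x,y),z)$. Put $Q=T(x,y,x)\,T(x,y,y)$, and define
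\begin{equation}\label{words}
L(x,y)=C(x,y)\,Q^{-1/2},\qquad x\circ y=xy\,L(x,y)^{-1/2}\,Q^{-1/4}.
\end{equation}
These operations are preserved by homomorphisms.

\begin{lemma}\label{laws3}
Let $\kappa$ be small and symmetric, with $\kappa(x,0)=0$. Then
\begin{equation}\label{law}
x*y=x+y+\tfrac12B(x,y)+\kappa(x,y)
\end{equation}
is a group law if and only if $D\kappa=\frac14t(z,x,y)$. In that case it is unipotent of class three, $L=B$, and $x\circ y=x+y+\kappa$.
\end{lemma}
\begin{proof}
By smallness and the Jacobi identity,
\[
(x*y)*z-x*(y*z)=\tfrac14t(x,y,z)+\tfrac14t(y,z,x)+D\kappa=D\kappa-\tfrac14t(z,x,y).
\]
For $w\in G_{n-J}$ we have $z*w=z+w+\frac12B(z,w)$. Since $n\le2J$, the law on $G_{n-J}$ is addition. Solving $(y*x)*C=x*y$ gives $C=B+\frac12t(x,y,x+y)$. Hence $T=t$, which is nonzero and central. Substituting in \eqref{words} gives the last two formulas.
\end{proof}

\begin{lemma}\label{iso3}
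Two laws of the form \eqref{law}, given by $(B',\kappa')$ and $(B,\kappa)$, are isomorphic if and only if there is an additive polynomial $\phi$ with nonzero linear term that satisfies \eqref{phiB} and
\begin{equation}\label{phik}
\phi(\kappa'(x,y))[u]=\kappa(\phi(x),\phi(y))[u]\qquad\text{for all }u<n .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be an isomorphism. By Lemma \ref{laws3}, it carries $B'$ to $B$. So the two brackets have the same $r$ and $J$. The same lemma gives
\begin{equation}\label{psi}
\psi(x+y+\kappa')=\psi(x)+\psi(y)+\kappa(\psi(x),\psi(y)).
\end{equation}
Raising this to the power $p^r$ shows that $\psi^{p^r}$ is additive. So $\psi=\phi+\rho$, where $\phi$ is additive and $\rho$ is divisible by $x_{n-r}$. In particular $\rho^{p^r}=0$ and $\rho$ vanishes on $G_{n-J}$. This gives \eqref{phiB}.

For $w\in G_r$, both laws satisfy $z*w=z+w$. Hence $\psi(z+w)=\psi(z)+\phi(w)$. Thus \eqref{psi} becomes
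\begin{equation}\label{cob}
\phi(\kappa')-\kappa(\phi(x),\phi(y))=\rho(x)+\rho(y)-\rho(x+y),
\end{equation}
and \eqref{phik} follows.

Conversely, let $\phi$ be given. By \eqref{phiB}, the invariants $r$ and $J$ agree, and the left side of \eqref{cob} is small, symmetric and killed by $D$. By \eqref{phik} and Lemma \ref{cocycle}, equation \eqref{cob} holds for some small $\rho$. Put $\psi=\phi+\rho$. Then
\begin{align*}
\psi(x*'y)&=\phi(x)+\phi(y)+\tfrac12\phi(B')+\phi(\kappa')+\rho(x+y),\\
\psi(x)*\psi(y)&=\phi(x)+\phi(y)+\rho(x)+\rho(y)+\tfrac12B(\phi(x),\phi(y))+\kappa(\phi(x),\phi(y)),
\end{align*}
and the two are equal.
\end{proof}

\begin{proposition}\label{class3}
Every law of class three is isomorphic to a law \eqref{law} with $B\in\cB_n$, $r+J<n$ and
\[
\kappa=\tau_B+\sum_{u=n-r}^{n-1}\sigma_u\,\omega(x_u,y_u),\qquad\sigma_u\in\field .
\]
\end{proposition}
\begin{proof}
Let $G$ have class three, and write its law as juxtaposition. Let $G_r$ be its center, and let $J$ be as in Section 3. The commutator takes values in $G_{n-J}$ and is not central, so $r<n-J$.

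First we find additive coordinates for $T$. The group $G/G_r$ has class two. By Proposition \ref{class2}, its quotient by its center is isomorphic to $\alpha_{p^e}$ for some $e$. Thus the second center of $G$ is $G_{n-e}$, and it contains $G_{n-J}$ by Theorem \ref{class}. Moreover $G_e\cong\alpha_{p^e}$ by Proposition \ref{basic}(1). Choose the coordinate so that the law on $G_e$ is $x+y$. Then $x_{n-e}$ is an additive coordinate on $G/G_{n-e}$.

The map $T$ is a homomorphism in each variable and is trivial on $G_{n-e}$ in each variable. In particular $T^{p^e}=0$, so its values lie in $G_e\cap G_r$. Hence $T=\sum t_{uvw}x_uy_vz_w$ with all indices at least $n-e$. It is skew-symmetric in $x,y$ and satisfies the Jacobi identity. Put $\tau=\tau_T$. It also takes values in $G_e\cap G_r$, depends only on the classes of $x,y$ modulo $G_{n-e}$, and vanishes if either class is trivial.

Next we construct a commutative law. In a uniquely divisible group of class three, the Campbell--Hausdorff formula shows that $L$ is the Lie bracket and that $x\circ y=x+y+\frac1{12}(T(x,y,y)-T(x,y,x))$. In such a group we therefore have
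\begin{gather*}
x\circ y=y\circ x,\qquad (x\circ y)\circ z=\bigl(x\circ(y\circ z)\bigr)\,T(z,x,y)^{1/4},\qquad xy=(x\circ y)\circ L(x,y)^{1/2},\\
L(x\circ y,z)=L(x,z)L(y,z),\qquad L(y,x)=L(x,y)^{-1},\qquad L(L(x,y),z)=T(x,y,z).
\end{gather*}
All exponents here and in \eqref{words} lie in $\mathbb Z[1/2]$. The free $\mathbb Z[1/2]$-powered nilpotent group of class three is torsion-free, so it embeds in a uniquely divisible one. Hence these identities hold in it, and therefore in every $G(R)$.

Define $x\oplus y=(x\circ y)\,\tau(x,y)^{-1}$. This operation is commutative. It is associative by the second identity and Lemma \ref{Dtau}, because $\tau$ is central and $x\oplus y\equiv xy$ modulo $G_{n-e}$. It agrees with the given law on $G_{n-J}$, so it is a unipotent law. By the remaining identities, $B=L$ is a Lie bracket for $\oplus$, and
\[
xy=x\oplus y\oplus\tfrac12B(x,y)\oplus\tau(x,y).
\]
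By \eqref{words} and the last identity, $B$ vanishes on $G_u\times G_v$ exactly when $C$ does.

Now change the coordinate so that $\oplus$ becomes $\oplus_d$. By Lemma \ref{brackets}, $B\in\cB_n$, with invariants $r$ and $J$, and $d\ge n-r>J\ge n/2$. By \eqref{witt}, the law has the form \eqref{law} with the small polynomial $\kappa=\tau-\omega(x_d,y_d)$.

By Lemmas \ref{laws3} and \ref{Dtau}, we have $D(\kappa-\tau_B)=0$. Put $\sigma_u=(\kappa-\tau_B)[u]$, which vanishes for $u<n-r$ by Lemma \ref{cocycle}. Lemma \ref{iso3} with $\phi=x$ completes the proof.
\end{proof}

\section{Connected Hopf algebras of dimension $p^n$}
We can now state the classification.

\begin{theorem}\label{main}
Let $p>2$ and $n\ge1$. Up to isomorphism, the connected Hopf algebras $H$ of dimension $p^n$ with $\dim\Prim(H)=1$ are exactly the duals of $\field[x]/(x^{p^n})$ with $\Delta(x)=(x\otimes1)*(1\otimes x)$, where $x*y$ is one of the following:
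\begin{itemize}
\item[(1)] $x+y+xy$;
\item[(2)] $(x\oplus_dy)+\frac12B$, with $1\le d\le n$, $B\in\cB_n$, $r+d\ge n$ and $r+J\ge n$;
\item[(3)] $x+y+\frac12B+\kappa$, with $B\in\cB_n$, $r+J<n$, and $\kappa=\tau_B+\sum_{u=n-r}^{n-1}\sigma_u\,\omega(x_u,y_u)$ for arbitrary $\sigma_u\in\field$.
\end{itemize}
Laws of different types are not isomorphic. Two laws of type $(2)$, or two of type $(3)$, are isomorphic if and only if there is $\phi=\sum_{i<n}\lambda_ix_i$ with $\lambda_0\ne0$ such that $\phi(B'(x,y))=B(\phi(x),\phi(y))$ and, in addition:
\begin{itemize}
\item in type $(2)$, $d'=d$ and $\lambda_i\in\FF_{p^{d+1}}$ for all $i<n-d$;
\item in type $(3)$, each monomial $x_u^{p-1}y_u$ has the same coefficient in $\phi(\kappa'(x,y))$ as in $\kappa(\phi(x),\phi(y))$.
\end{itemize}
The algebra $H$ is semisimple in type $(1)$ and local otherwise. It is commutative exactly in type $(1)$ and in type $(2)$ with $B=0$.
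\end{theorem}
\begin{proof}
By Proposition \ref{basic}(3), a law not isomorphic to (1) is unipotent, which means that $H$ is local. By Theorem \ref{class}, it has class at most three. Proposition \ref{class2} settles class at most two. For class three, Lemmas \ref{Dtau} and \ref{laws3} show that every polynomial in (3) is a group law of class three. Proposition \ref{class3} shows that the list is complete, and Lemma \ref{iso3} gives the isomorphism criterion.
\end{proof}

\begin{remark}
For $p\ge5$, the terms coming from $\tau_B$ and $\tau_{B'}$ contain no monomial $x_u^{p-1}y_u$. The additional condition in type (3) then reads
\[
\sum_{i+v=u}\lambda_i\,(\sigma_v')^{p^i}=\sum_{i+v=u}\sigma_v\,\lambda_i^{p^{v+1}}\qquad(n-r\le u<n).
\]
For $n=2$ we have $\cB_2=\{0\}$, and Theorem \ref{main} gives the three Hopf algebras (6)--(8) of \cite[Thm.~7.4]{W}. For $n=3$ it gives the four commutative ones of \cite[Thm.~1.1]{NWW1} and, for $B\ne0$, the family $A(\beta)$ found there.
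\end{remark}

In the next statement, $\langle i,j\rangle$ stands for $x_iy_j-x_jy_i$.

\begin{corollary}\label{p4}
Let $p>2$. The connected Hopf algebras of dimension $p^4$ with one-dimensional primitive space are given by the following laws, where $\mu\in\field^\times$ and $\sigma\in\field$:
\begin{itemize}
\item[(1)] $x+y+xy$, and $x\oplus_dy$ for $1\le d\le4$;
\item[(2)] $x+y+\langle1,3\rangle$ and $x+y+\langle2,3\rangle$;
\item[(3)] $x+y-\omega(x_3,y_3)+\mu\langle1,3\rangle$, with $\mu\sim\zeta^{p^3+p-1}\mu$ for $\zeta\in\FF_{p^4}^\times$;
\item[(4)] $x+y-\omega(x_3,y_3)+\mu\langle2,3\rangle$, with $\mu\sim\zeta^{p^3+p^2-1}\mu$ for $\zeta\in\FF_{p^4}^\times$;
\item[(5)] $x+y-\omega(x_2,y_2)+\mu\langle2,3\rangle$, with $\mu\sim\zeta\mu$ for $\zeta\in\FF_{p^3}^\times$;
\item[(6)] $x+y+\frac12\langle1,2\rangle-\frac18(x_2^2y_3+x_3y_2^2)+\sigma\,\omega(x_3,y_3)$, with $\sigma\sim\zeta^{p^4-1}\sigma$ for $\zeta^{p^2+p-1}=1$.
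\end{itemize}
The only isomorphisms between members of this list are those indicated by $\sim$.
\end{corollary}
\begin{proof}
Write $B=\alpha\langle1,2\rangle+\beta\langle1,3\rangle+\gamma\langle2,3\rangle$. Then $t=\alpha^p\langle2,3\rangle(\alpha z_2+\beta z_3)$, so the Jacobi identity always holds. Equation \eqref{phiB} reads
\begin{align*}
\lambda_0\alpha'&=\lambda_0^{p+p^2}\alpha,\\
\lambda_0\beta'&=\lambda_0^p\lambda_1^{p^2}\alpha+\lambda_0^{p+p^3}\beta,\\
\lambda_0\gamma'+\lambda_1\alpha'^{\,p}&=(\lambda_1^{p+p^2}-\lambda_0^{p^2}\lambda_2^p)\alpha+\lambda_0^{p^3}\lambda_1^p\beta+\lambda_0^{p^2+p^3}\gamma .
\end{align*}

If $\alpha=0$ and $\beta\ne0$, then $d\in\{3,4\}$. So $\lambda_1$ is unrestricted, and we can make $\gamma=0$. If $\alpha=\beta=0$ and $\gamma\ne0$, then $d\in\{2,3,4\}$. In both cases $\lambda_0$ ranges over $\field^\times$ if $d=4$, and over $\FF_{p^{d+1}}^\times$ otherwise. This gives (2)--(5).

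If $\alpha\ne0$, the law has type (3) in Theorem \ref{main}. We can choose $\phi$ so that $B'=\langle1,2\rangle$, and then solve \eqref{phik} for $\sigma'_3$. For $B=\langle1,2\rangle$ we have $\tau_B=-\frac18(x_2^2y_3+x_3y_2^2)$. The substitutions fixing this $B$ are those with $\lambda_0^{p^2+p-1}=1$ and $\lambda_1=\lambda_2=0$. For them, \eqref{phik} reads $\lambda_0\sigma_3'=\lambda_0^{p^4}\sigma_3$. This gives (6).
\end{proof}

\appendix
\section{The number of parameters}
In Theorem \ref{main}, there are fewer than $n$ scalars $\sigma_u$, and $\phi$ has $n$ coefficients. The following estimate therefore shows that the isomorphism classes in dimension $p^n$ depend on $n^2/6+O(n)$ parameters.

\begin{proposition}
For $n\ge3$, the affine variety $\cB_n$ satisfies
\[
\Bigl\lfloor\frac{n(n-1)}6\Bigr\rfloor\le\dim\cB_n\le\frac{n(n-1)}6+\frac{3n}2 .
\]
\end{proposition}
\begin{proof}
Fix $J<n$ and put $e=n-J$. By Theorem \ref{class}, we may assume $e\le n/2$. Let $E$ be the space of skew-symmetric arrays $(c_{ij})$ with $c_{ij}=0$ for $i,j<J$. Let $E_0\subseteq E$ be the subspace where also $c_{ij}=0$ for $i<e$. Every element of $E_0$ has $t=0$, so $E_0\subseteq\cB_n$. Its dimension is
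\[
\binom J2-\binom{J-e}2=\frac{e(2n-3e-1)}2,
\]
whose maximum over $e$ is the integer part of $n(n-1)/6$. This proves the lower bound.

For the upper bound, we work in the exterior algebra on $\theta_1,\dots,\theta_{n-1}$, with $\theta_u=0$ for $u\ge n$. Put
\[
B^{(m)}=\sum_{i<j}c_{ij}^{p^m}\theta_{i+m}\wedge\theta_{j+m},\qquad\iota_mB=\sum_wc_{mw}\theta_w .
\]
On $E$, the Jacobi identity is $\sum_{m=1}^{e-1}B^{(m)}\wedge\iota_mB=0$. Let $B\in\cB_n$ with $J(B)=J$. The coefficients of $B^{(m)}$ are $p$-th powers, so a tangent vector $\dot B$ to $\cB_n\cap E$ at $B$ satisfies $\sum_{m=1}^{e-1}B^{(m)}\wedge\iota_m\dot B=0$. The linear map $\dot B\mapsto(\iota_m\dot B)_{1\le m<e}$ on $E$ has kernel $E_0$.

Order the exterior monomials by the sum of $2^u$ over their indices $u$. With $I$ and $\delta$ as in Section 3, the least monomial of $B^{(m)}$ is $\theta_{I+m}\wedge\theta_{J+m}$. The elements $B^{(m)}\wedge\theta_w$ with $w\notin\{I+m-\delta,\,I+m,\,J+m\}$ have distinct least monomials, so they are linearly independent. Hence the tuples $(\iota_m\dot B)$ lie in a space of dimension at most $3(e-1)$. The tangent space thus has dimension at most $\dim E_0+3(e-1)$, and the upper bound follows.
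\end{proof}

\end{document}
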